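# Exact Floquet spectrum and dense Faraday instabilities of a Rabi-coupled binary condensate on a bubble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabi oscillations of a binary Bose-Einstein condensate on a spherical bubble can excite Faraday waves. Their Floquet spectrum has so far been computed numerically, with resonance positions known to first order in the difference between the interspecies and intraspecies interactions, $g_{12}-g$. We reduce the problem exactly to two Hill equations with elliptic coefficients, coupled only by $g$. For $g=0$ we solve them in closed form for every $g_{12}$, Rabi coupling and angular mode. There is a single Faraday band, with algebraic edges and a growth rate given by the Jacobi zeta function. For arbitrary interactions, we prove that instabilities occur at arbitrarily short wavelengths if and only if $g(g_{12}-g)\neq0$. In that case, the set of bubble radii that are stable in all angular modes is nowhere dense, although it has positive measure. We also obtain the growth rates of the higher resonances to first order in $g$, without expanding in $g_{12}-g$.

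## I. Introduction

A fluid under periodic forcing can develop standing waves by parametric resonance, as Faraday observed in vibrated liquids [1]. In Bose-Einstein condensates (BECs), such waves were predicted for a modulated scattering length [2] and observed in a modulated trap [3]. Recent work on externally driven condensates treats binary mixtures [4] and secondary instabilities of the patterns [5].

A coherently coupled mixture needs no external modulation, because its Rabi oscillation makes the interaction energy periodic. Floquet analyses of this mechanism were made for birefringent fibers by Trillo and Wabnitz [6], and for condensates by Dennis and Johnsson [7]. Chen et al. [8] identified density-density, spin-spin and density-spin resonances in a planar mixture.

Shell-shaped gases [9] offer a closed geometry with a discrete excitation spectrum [10]. Brito, Tomio and Gammal [11] studied the Rabi-coupled mixture on such a bubble. They solved the uniform population dynamics exactly, computed Floquet stability diagrams numerically, and located the three lowest resonances for small $g_{12}-g$. To our knowledge, no exact Floquet spectrum has been given for $g_{12}\ne g$, and the stability of all angular modes together has not been determined.

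Here we address both questions for the model of Ref. [11]. We solve the Floquet problem on the whole plane $g=0$, where the oscillation can be arbitrarily anharmonic. We then show that this plane and the trivial one, $g_{12}=g$, are the only cases with finitely many instability bands. Away from them, every stable configuration has unstable ones arbitrarily close to it.

The exact solution uses Hermite's method for the Lamé equation [12]. The general case follows the idea of Gesztesy and Weikard [13] that finitely many spectral gaps are tied to the absence of branching in complex time. Their theorems concern Hill operators and $2\times2$ systems. Our system is $4\times4$, and only positive kinetic energies are physical, so we give a separate proof using Krein's indefinite form [14] and Carlson's theorem.

Section II presents the model and its reduction. Section III gives the exact spectrum, Sec. IV treats arbitrary interactions, and Sec. V contains our conclusions. The derivations are completed in four appendices.

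## II. Rabi-coupled mixture on a spherical shell

We take the bubble radius $R$ as the length unit and $\hbar^2/(MR^2)$ as the energy unit, where $M$ is the atomic mass. After a factor $i$ is absorbed in $\Psi_2$, the Gross-Pitaevskii equations of Ref. [11] read

$$
i\partial_t\Psi_j=\Big[\tfrac12\mathbf L^2+g|\Psi_j|^2+g_{12}|\Psi_{3-j}|^2\Big]\Psi_j+\Omega\Psi_{3-j},\qquad j=1,2, \tag{1}
$$

with total norm one and $\Omega>0$. We define

$$
\gamma=\frac{g}{4\pi},\qquad \kappa=\frac{g_{12}-g}{4\pi},\qquad \epsilon_\ell=\frac{\ell(\ell+1)}2 . \tag{2}
$$

We write $\Psi_j=e^{-i\gamma t}[\chi_j(t)+\xi_j(t)Y]/\sqrt{4\pi}$, where $Y$ is a real spherical harmonic of degree $\ell\ge1$ and $\xi_j$ is small. The degree enters only through $\epsilon=\epsilon_\ell$, which we treat as a continuous variable. The spectra below therefore also apply to the planar problem of Ref. [8].

Let $\lambda(\epsilon)$ be the largest real part of the Floquet exponents. We call the bubble *stable* if $\lambda(\epsilon_\ell)=0$ for all $\ell\ge1$. For $\kappa=0$ the squared excitation frequencies are $\epsilon^2$ and $\epsilon(\epsilon+2\gamma)$ [8]. We assume $\kappa\ne0$ unless stated otherwise.

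The uniform part obeys

$$
i\dot\chi_1=\Delta\chi_2,\qquad i\dot\chi_2=\Delta^*\chi_1,\qquad \Delta=\Omega+\kappa\chi_1\chi_2^* . \tag{3}
$$

The equally populated initial state of Refs. [8,11] is $\chi=(1,-i)/\sqrt2$. With $z=|\chi_1|^2-|\chi_2|^2$, Eq. (3) gives $\dot\Delta=i\kappa z\Delta$. Thus $\Delta=De^{i\vartheta}$ has constant modulus, and $\dot\vartheta=\kappa z$.

A second derivative gives the pendulum equation $\ddot\vartheta=-4\Omega D\sin\vartheta$, with turning points at $\cos\vartheta=\Omega/D$. This is the known elliptic motion of a nonlinear dimer [11,15]. Moving the time origin to a zero of $\vartheta$, we have

$$
\cos\vartheta=1-2k^2\,\mathrm{sn}^2(\nu t,k),\quad D=\sqrt{\Omega^2+\frac{\kappa^2}4},\quad \nu=2\sqrt{\Omega D},\quad k^2=\frac{D-\Omega}{2D}. \tag{4}
$$

The function $\cos\vartheta$ has periods $\tau=2K/\nu$ and $2ih=2iK'/\nu$, where $K$ and $K'$ are the complete elliptic integrals of the first kind. The populations have period $2\tau$.

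For $\sigma=\pm$, let

$$
C_\sigma=\frac\kappa2+\sigma D,\qquad A_\sigma=\kappa+4\sigma D,\qquad \rho_\sigma(t)=\frac{C_\sigma-\sigma\Omega\cos\vartheta}{\kappa}. \tag{5}
$$

Then $\rho_++\rho_-=1$. For real $t$ we have $|\rho_\sigma-\frac12|\le|\kappa|/(4D)<\frac12$, so both functions are positive.

Appendix A gives a linear change of variables, bounded with bounded inverse, that takes the linearized Eq. (1) into

$$
\begin{aligned}
\dot x_\sigma&=\epsilon y_\sigma,\\
\dot y_\sigma&=\frac{\dot\rho_\sigma}{\rho_\sigma}y_\sigma-\Big(\epsilon+A_\sigma-\frac{2C_\sigma}{\rho_\sigma}\Big)x_\sigma-2\gamma\rho_\sigma(x_++x_-).
\end{aligned} \tag{6}
$$

The relative change of the total density is $2(x_++x_-)Y$. Equation (6) holds for all $g$, $g_{12}\neq g$ and $\Omega$. Its two channels are coupled only by the intraspecies interaction.

## III. Exact Floquet spectrum for $g=0$

For $\gamma=0$, each channel is governed by the quartic

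$$
P_\sigma(\epsilon)=\epsilon\,(\epsilon+2\sigma D)\big[(\epsilon+C_\sigma)^2-\Omega^2\big]. \tag{7}
$$

Choose a sign for $\sqrt{-P_\sigma}$, and define $a_\sigma$, modulo $2K$ and $2iK'$, by

$$
k^2\mathrm{sn}^2a_\sigma=\frac12-\frac{\sigma C_\sigma(\epsilon+\kappa)}{2\epsilon\Omega},\qquad
k^2\,\mathrm{sn}\,a_\sigma\,\mathrm{cn}\,a_\sigma\,\mathrm{dn}\,a_\sigma=\frac{\sigma\kappa C_\sigma\sqrt{-P_\sigma}}{2\epsilon^2\Omega\nu}. \tag{8}
$$

The following two statements are proved in Appendix B.

**Floquet solutions.** For $g=0$, Eq. (6) is solved by

$$
x_\sigma(t)=\frac{H(\nu t+a_\sigma)}{\Theta(\nu t)}\,e^{\mu_\sigma t},\qquad
\mu_\sigma=\frac{\sqrt{-P_\sigma}}{\epsilon}-\nu Z(a_\sigma), \tag{9}
$$

and by $x_\sigma(-t)$. Here $H$, $\Theta$ and $Z=\Theta'/\Theta$ are Jacobi's eta, theta and zeta functions [12]. The growth rate is $\lambda=\max_\sigma|\mathrm{Re}\,\mu_\sigma|$.

**Stability criterion.** For $g=0$, mode $\ell$ grows exponentially if and only if

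$$
\big(\epsilon_\ell-2D\big)\Big(\epsilon_\ell-D+\frac\kappa2-\Omega\Big)\Big(\epsilon_\ell-D+\frac\kappa2+\Omega\Big)<0 . \tag{10}
$$

If $P_\pm(\epsilon_\ell)>0$ for all $\ell\ge1$, the amplification of linear perturbations is bounded uniformly in $t$ and $\ell$.

There is thus exactly one Faraday band, between $2D$ and $D+\Omega-\kappa/2$. In it $a_-$ is real and the multiplier over one period $\tau$ is negative, so the density wave is subharmonic. All higher resonances are absent. For $g_{12}<0$ there is also the long-wave band $\epsilon<D-\Omega+|\kappa|/2$, where the multiplier is positive. It continues the phase separation of dressed states discussed in Ref. [8].

For $g_{12}>0$, solving Eq. (10) for $\Omega$ gives the entire stability diagram. Mode $\ell$ is unstable exactly when

$$
\frac12\sqrt{\max\{0,\epsilon_\ell^2-\kappa^2\}}\;<\;\Omega\;<\;\frac{\epsilon_\ell(\epsilon_\ell+\kappa)}{2\epsilon_\ell+\kappa},\qquad \kappa=\frac{g_{12}}{4\pi}. \tag{11}
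$$

Each tongue lies between an ellipse and a hyperbola in the $(g_{12},\Omega)$ plane.

Two limits connect this result with earlier ones:

- For $\Omega\to0$ and $\epsilon<\kappa$, Eq. (9) gives $\lambda\to\sqrt{\epsilon(\kappa-\epsilon)}$, the Bogoliubov rate of phase separation.
- For small $\kappa$, the tongue is centered at $\Omega\simeq\frac12(\epsilon_\ell+g_{12}/16\pi)$, the position found in Ref. [11]. Its width in $\Omega$ and its peak growth rate are both $|\kappa|/4$ to leading order.

Three of the five cases in Table I of Ref. [11] have $g=1$, that is, $\gamma\simeq0.08$. Table I below compares them with the exact band at $g=0$ and the same $g_{12}-g$. The comparison neglects $\gamma$, and the outcomes agree.

**Table I.** Band from Eq. (10), compared with the dynamics reported in Ref. [11]. The lowest levels are $\epsilon_1=1$ and $\epsilon_2=3$.

| $\Omega$ | $g_{12}-g$ | Band in $\epsilon$ at $g=0$ | Modes inside | Ref. [11], $g=1$ |
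|---|---|---|---|---|
| 0.50 | 7 | (0.79, 1.14) | $\ell=1$ | $\ell=1$ unstable |
| 0.10 | 9 | (0.11, 0.74) | none | stable |
| 0.99 | 24 | (1.41, 2.75) | none | stable |

## IV. Floquet stability for arbitrary interactions

### A. Instabilities at short wavelengths

Let $\mathcal U=\{\epsilon>0:\lambda(\epsilon)>0\}$. For all real $g$ and $g_{12}$, and all $\Omega>0$,

$$
\mathcal U\ \text{is bounded}\quad\Longleftrightarrow\quad g\,(g_{12}-g)=0 . \tag{12}
$$

For $g_{12}=g$, boundedness follows from the frequencies in Sec. II. For $g=0$, it follows from Eq. (10).

The converse is proved in Appendix C, with no small parameter. When $\gamma\kappa\ne0$, the solutions of Eq. (6) have a logarithmic branch point at $t=ih$. We show that this branching is incompatible with stability at all large $\epsilon$.

Appendix D shows that $\mathcal U$ contains no half-line. Thus $g(g_{12}-g)\ne0$ always produces infinitely many separate instability bands.

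### B. Structure of the stability diagram

Fix parameters with $g(g_{12}-g)\ne0$ and consider the ray $s(g,g_{12},\Omega)$, $s>0$. Moving along it amounts to changing the radius, $s\propto R^2$, at fixed areal density, shell thickness, scattering lengths and Rabi frequency.

**Stable set.** On every such ray:

1. The set of $s$ for which the bubble is stable is closed and nowhere dense. For a dense set of $s$, infinitely many $\ell$ are unstable.
2. For Lebesgue-almost every $s$, only finitely many $\ell$ are unstable. The unstable fraction of $[S,2S]$ is $O(S)$ as $S\to0$, so the stable set has positive measure.

To prove this, note that multiplying $\epsilon,\gamma,\kappa,\Omega$ by a common factor only rescales time. Mode $\ell$ is therefore unstable at $s$ exactly when $\epsilon_\ell/s\in\mathcal U$, with $\mathcal U$ taken at $s=1$. Since $\mathcal U$ is open, so is the set $O_L$ of $s$ for which some $\ell\ge L$ is unstable.

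Given $s_1<s_2$, the intervals $(\epsilon_\ell/s_2,\epsilon_\ell/s_1)$ with $\ell\ge L$ cover a half-line, because $\epsilon_{\ell+1}/\epsilon_\ell\to1$. By Eq. (12) they meet $\mathcal U$. Each $O_L$ is thus dense, and statement 1 follows from Baire's theorem.

Appendix D shows that the measure of $\mathcal U\cap[\epsilon,2\epsilon]$ is bounded independently of $\epsilon$. Mode $\ell$ is then unstable on a subset of $[S,2S]$ of measure at most $cS^2/\epsilon_\ell$, where $c$ depends only on the ray. Since $\sum_{\ell\ge1}1/\epsilon_\ell=2$, summation and the Borel-Cantelli lemma give statement 2.

Consequently, no open region of $(g,g_{12},\Omega)$ is stable. Every point of the stable regions drawn in Ref. [11] has unstable parameters arbitrarily close to it. The growth rates tend to zero at large $\ell$ (Appendix D), so this does not conflict with simulations of finite duration.

### C. Resonance conditions and growth rates

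The exact solution also shows how the higher bands open when $g$ is switched on. Take $\epsilon$ above all roots of $P_\pm$, and choose $\sqrt{-P_\sigma}=-i\sqrt{P_\sigma}$ in Eqs. (8) and (9). Define

$$
q_\sigma=\frac{\sqrt{P_\sigma}}{\epsilon},\qquad e^{-i\omega_\sigma\tau}=-e^{\mu_\sigma\tau},\qquad M_\sigma=\exp\Big(2ih\mu_\sigma-\frac{i\pi a_\sigma}{K}\Big). \tag{13}
$$

Resonances occur where $\omega_\sigma+\omega_{\sigma'}$ is a multiple of $2\pi/\tau$. Suppose that exactly one of $2\omega_+$, $2\omega_-$ and $\omega_++\omega_-$ is such a multiple at the given $\epsilon$. Then, for small $\gamma\ne0$, a band opens within $O(\gamma)$ of this point, with peak rate

$$
\lambda_{\max}=\frac{\pi|\gamma|\,\epsilon}{\tau|\kappa|D}\;\frac{q_\sigma+q_{\sigma'}}{\sqrt{q_\sigma q_{\sigma'}}}\;\frac{\sqrt{|M_\sigma M_{\sigma'}|}}{|1-M_\sigma M_{\sigma'}|}+O(\gamma^2). \tag{14}
$$

This formula is derived in Appendix D. It covers all three families at every order of resonance, and its leading coefficient is exact in $\kappa$. The remainder refers to $\gamma\to0$ at a fixed resonance.

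The coefficient of $|\gamma|$ never vanishes. At large $\epsilon$, $a_\sigma$ has a finite limit and $|M_\sigma|$ is of order $e^{2h\epsilon}$, so the coefficient is of order $\epsilon e^{-2h\epsilon}$.

## V. Conclusions

We reduced the Floquet problem of a Rabi-oscillating mixture on a bubble to two Hill equations coupled by the intraspecies interaction. When that interaction vanishes, Eqs. (9)–(11) give the modes, growth rates and stability boundaries exactly. In every other case with $g_{12}\ne g$, there are infinitely many instability bands, and the stable radii form a nowhere dense set of positive measure.

These results concern linear stability in mean-field theory, for equal intraspecies interactions and no detuning. For general $g$ we have determined the structure of the unstable set, but not the exponents in closed form. Natural next steps are the nonlinear saturation of the modes (9) and the effect of damping, which should remove the weakest bands.

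## Appendix A: Reduction to two Hill equations

Let $f=\kappa\chi_1\chi_2$ and $N=2\,\mathrm{Re}(\chi_1^*\xi_1+\chi_2^*\xi_2)$. Linearizing Eq. (1) gives

$$
\begin{aligned}
i\dot\xi_1&=(\epsilon+\kappa|\chi_2|^2)\xi_1+\Delta\xi_2+f\xi_2^*+\gamma N\chi_1,\\
i\dot\xi_2&=(\epsilon+\kappa|\chi_1|^2)\xi_2+\Delta^*\xi_1+f\xi_1^*+\gamma N\chi_2 .
\end{aligned} \tag{A1}
$$

Define

$$
\eta_\sigma=\frac{e^{-i\vartheta/2}\xi_1+\sigma e^{i\vartheta/2}\xi_2}{\sqrt2},\qquad
p_\sigma=\frac{e^{-i\vartheta/2}\chi_1+\sigma e^{i\vartheta/2}\chi_2}{\sqrt2}.
$$

Because $\dot\vartheta=\kappa z$, the phase factors replace both $\kappa|\chi_j|^2$ by $\kappa/2$, and both $\Delta$ and $\Delta^*$ by $D$. Hence

$$
i\dot\eta_\sigma=(\epsilon+C_\sigma)\eta_\sigma+\sigma f\eta_\sigma^*+\gamma Np_\sigma,\qquad
i\dot p_\sigma=C_\sigma p_\sigma-\sigma fp_\sigma^* . \tag{A2}
$$

The second equation follows from the first, since $\xi=i\chi$ solves Eq. (A1) at $\epsilon=0$.

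From $\kappa\chi_1\chi_2^*=De^{i\vartheta}-\Omega$ we obtain $|p_\sigma|^2=\rho_\sigma$. The squared modulus of the same relation gives $\kappa^2z^2/4=2\Omega(D\cos\vartheta-\Omega)$, or

$$
\kappa z^2/4=C_\sigma-2\sigma D\rho_\sigma . \tag{A3}
$$

By Eq. (A2), $\mathrm{Im}(\sigma f^*p_\sigma^2)=\dot\rho_\sigma/2$. Expanding $p_\sigma^2$ and using Eq. (A3),

$$
\mathrm{Re}(\sigma f^*p_\sigma^2)=\frac\kappa4(1-z^2)+\frac\kappa2\Big(\rho_\sigma-\frac12\Big)=\frac{A_\sigma\rho_\sigma}2-C_\sigma .
$$

Now set $w_\sigma=x_\sigma+iy_\sigma=p_\sigma^*\eta_\sigma$, so that $N=2(x_++x_-)$. Equation (A2) gives

$$
i\dot w_\sigma=\epsilon w_\sigma+\frac{2}{\rho_\sigma}\mathrm{Re}\big(\sigma f^*p_\sigma^2w_\sigma\big)+\gamma N\rho_\sigma .
$$

The real and imaginary parts of this equation are Eq. (6). The map $\xi\mapsto w$ and its inverse are bounded, because $\rho_\sigma$ is periodic and positive.

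## Appendix B: Exact solution and stability criterion

Set $\gamma=0$, drop the index $\sigma$, and write $b=2\sigma D$. We use the relations $A=\kappa+2b=2C+b$ and $C^2-\Omega^2=\kappa C$. From $\dot\rho=\sigma\Omega z\sin\vartheta$ and Eqs. (5) and (A3),

$$
\dot\rho^2=-4(C-b\rho)(C-2C\rho+\kappa\rho^2)=-4\big(C^2-CA\rho+CA\rho^2-b\kappa\rho^3\big). \tag{B1}
$$

Let a prime denote $\rho^{-1}d/dt$, and let $r=1/\rho$. Equation (6) becomes $x''+Vx=0$, with $V=\epsilon r^2(\epsilon+A-2Cr)$.

For $G=\epsilon\rho+C$, Eq. (B1) gives

$$
\begin{aligned}
\tfrac12GG''&=\epsilon(\epsilon\rho+C)(2C^2r^3-CAr^2+b\kappa),\\
-\tfrac14G'^2&=\epsilon^2(C^2r^2-CAr+CA-b\kappa\rho),\\
VG^2&=\epsilon(\epsilon+A-2Cr)(\epsilon+Cr)^2 .
\end{aligned}
$$

All dependence on $\rho$ cancels in the sum:

$$
\tfrac12GG''-\tfrac14G'^2+VG^2=\epsilon\big(\epsilon^3+A\epsilon^2+CA\epsilon+b\kappa C\big)=P. \tag{B2}
$$

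### 1. Floquet solutions

By Eq. (B2), the function

$$
x=\sqrt G\,\exp\Big(\sqrt{-P}\int^t\frac{\rho}{G}\,dt\Big) \tag{B3}
$$

solves $x''+Vx=0$ wherever $G\neq0$. With $u=\nu t$, the first of Eqs. (8) says that

$$
G=\frac{2\sigma\epsilon\Omega k^2}{\kappa}(\mathrm{sn}^2u-\mathrm{sn}^2a).
$$

To check the second, put $c_*=1-2k^2\mathrm{sn}^2a$. Then

$$
1-c_*^2=-\frac{\kappa C[(\epsilon+C)^2-\Omega^2]}{\epsilon^2\Omega^2},\qquad
c_*-\frac\Omega D=\frac{\kappa C(\epsilon+b)}{2\epsilon\Omega D}.
$$

The product of these expressions equals $8k^4\mathrm{sn}^2a\,\mathrm{cn}^2a\,\mathrm{dn}^2a$, so Eqs. (8) are consistent. It follows that

$$
\sqrt{-P}\,\frac\rho G=\frac{\sqrt{-P}}\epsilon-\nu\,\frac{\mathrm{sn}\,a\,\mathrm{cn}\,a\,\mathrm{dn}\,a}{\mathrm{sn}^2u-\mathrm{sn}^2a}.
$$

We insert the standard identities [12]

$$
\frac{2\,\mathrm{sn}\,a\,\mathrm{cn}\,a\,\mathrm{dn}\,a}{\mathrm{sn}^2u-\mathrm{sn}^2a}=2Z(a)+\partial_u\ln\frac{H(u-a)}{H(u+a)},\qquad
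\mathrm{sn}^2u-\mathrm{sn}^2a\propto\frac{H(u+a)H(u-a)}{\Theta^2(u)} .
$$

Equation (B3) then becomes Eq. (9), which extends analytically through the zeros of $G$. Since $\rho$ is even, $x(-t)$ is also a solution. The two are independent for $P\ne0$.

### 2. Stability criterion

Differentiating Eq. (B2) shows that the quadratic form

$$
I=Gx'^2-G'xx'+\big(\tfrac12G''+VG\big)x^2 \tag{B4}
$$

is conserved. Its coefficients are periodic and its determinant is $P$.

If $P>0$, the form is definite and all solutions are bounded. As $\epsilon\to\infty$, the coefficients of $\rho I/\epsilon^3$ tend to those of $x^2+y^2$, uniformly in $t$. This gives the bound uniform in $\ell$.

If $P<0$, the form has two real null lines. The monodromy matrix preserves $I$ and has determinant one, so it preserves each line, and the multipliers are real.

Suppose that they were $\pm1$, so that the monodromy is $\pm\mathbb 1$. In the canonical variables $(x,y/\rho)$, the $\epsilon$-derivative of the Hamiltonian is the positive form $(x^2+y^2)/(2\rho)$. The monodromy at $\epsilon+\delta$ would then be $\pm[\mathbb 1+\delta J\mathsf S+O(\delta^2)]$, with $J$ the symplectic matrix and $\mathsf S$ positive definite. Its eigenvalues are not real for small $\delta\ne0$, although $P$ is still negative. This contradiction proves exponential growth whenever $P<0$.

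The positive roots of $P$ are simple, and the growth rate of that channel vanishes there by continuity.

Finally, $P_+<0$ requires $\kappa<0$ and $\epsilon<\Omega-D-\kappa/2$. Since $\Omega<D$, this interval lies inside $\epsilon<D-\Omega-\kappa/2$, where $P_-<0$. Instability is therefore equivalent to $P_-<0$, which is Eq. (10).

## Appendix C: Unboundedness of the unstable set

Let $\gamma\kappa\neq0$, and allow $\epsilon$ and the solutions $v=(x,y)$ of Eq. (6) to be complex. Define

$$
W(v,\tilde v)=\sum_\sigma\frac{x_\sigma\tilde y_\sigma-y_\sigma\tilde x_\sigma}{\rho_\sigma},\qquad
Q(v)=\sum_\sigma\frac{\mathrm{Im}(x_\sigma^*y_\sigma)}{\rho_\sigma},\qquad
\|v\|^2=\sum_\sigma\frac{|x_\sigma|^2+|y_\sigma|^2}{\rho_\sigma}.
$$

The form $W$ is constant in $t$. For real $t$,

$$
\dot Q=-(\mathrm{Im}\,\epsilon)\,\|v\|^2,\qquad 2|Q|\le\|v\|^2 . \tag{C1}
$$

We assume that $\lambda(\epsilon)=0$ for all real $\epsilon>\epsilon_0>0$ and derive a contradiction.

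### 1. Singularities in complex time

The coefficients of Eq. (6) are singular at the pole $t=ih$ and at the zeros of $\rho_\sigma$, modulo $\tau$ and $2ih$.

At a zero, $\cos\vartheta=\sigma C_\sigma/\Omega>0$. Now $\cos\vartheta$ is real only on the lines $\mathrm{Re}\,t\in(\tau/2)\mathbb Z$ and $\mathrm{Im}\,t\in h\mathbb Z$. It is at most $-1$ on $\mathrm{Im}\,t=h$, and $\rho_\sigma$ has no real zeros. All singularities therefore lie on $\mathrm{Re}\,t\in(\tau/2)\mathbb Z$.

The zeros of $\rho_\sigma$ cause no branching. Indeed, $e^{\pm i\vartheta/2}=\mathrm{dn}\,\nu t\pm ik\,\mathrm{sn}\,\nu t$, up to the sign of $k$, are regular there. So are the solutions of the linear equations (3) and (A2), with conjugate variables continued independently. Hence $x_\sigma$ and $y_\sigma$ are regular there too.

Near the pole, let $\zeta=t-ih$. The function $\rho_\sigma=\sigma/(2\kappa D\zeta^2)+O(1)$ is even in $\zeta$. With $n=x_++x_-$, $d=x_+-x_-$ and $X=\zeta\,(n,d)^{\mathrm T}$, Eq. (6) takes the form

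$$
\zeta^2\ddot X=\mathsf NX+\zeta^2\big(\mathsf N_1X+\mathsf N_2\,\zeta\dot X\big),\qquad
\mathsf N=\begin{pmatrix}0&0\\-\beta&0\end{pmatrix},\qquad \beta=\frac{2\epsilon\gamma}{\kappa D},
$$

where $\mathsf N_1$ and $\mathsf N_2$ are even and holomorphic.

The indicial matrix $j(j-1)-\mathsf N$ is singular only at $j=0,1$, and the recursion advances in steps of two. The Frobenius method thus gives convergent series with at most one power of $\ln\zeta$:

$$
\begin{aligned}
n&=\frac{c_1}\zeta+c_2+O(\zeta\ln\zeta),\\
d&=\frac{d_1+\beta c_1\ln\zeta}{\zeta}+d_2-\beta c_2\ln\zeta+O(\zeta\ln\zeta).
\end{aligned} \tag{C2}
$$

The four constants $c_1,c_2,d_1,d_2$ are free.

One turn around the pole sends $v$ to $v+2\pi i\hat v$, where $\hat n=O(\zeta)$ and $\hat d=\beta(c_1/\zeta-c_2)+O(\zeta)$. It leaves $c_1$ and $c_2$ unchanged. Evaluating the constant $W$ as $\zeta\to0$, we find

$$
W(v,\hat v)=\lim_{\zeta\to0}\frac{\kappa D\zeta^2}{\epsilon}\Big(n\,\partial_t\hat d-\hat d\,\partial_tn+d\,\partial_t\hat n-\hat n\,\partial_td\Big)=-4\gamma\,c_1c_2 . \tag{C3}
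$$

### 2. The decaying solutions

For $\mathrm{Im}\,\epsilon\ne0$, $Q$ is strictly monotone on nonzero solutions, so no multiplier has modulus one. Since $W$ is conserved, two multipliers lie inside the unit circle and two outside.

Let $\mathcal E(\epsilon)$ be the two-dimensional space of solutions that decay as $t\to+\infty$ if $\mathrm{Im}\,\epsilon>0$, and as $t\to-\infty$ if $\mathrm{Im}\,\epsilon<0$. The form $W$ vanishes on $\mathcal E$, so $\mathcal E$ equals its own $W$-orthogonal complement.

By Eq. (C1), $Q>0$ on $\mathcal E\setminus\{0\}$. At the time $t_1=\tau/4$, the space is therefore a graph, $x+iy=\mathsf T(\epsilon)(x-iy)$. The matrix $\mathsf T$ is holomorphic, and it is a contraction in the norm with weights $1/\rho_\sigma(t_1)$.

We now continue $\mathsf T$ across the half-line $\epsilon>\epsilon_0$. Outside a discrete set, the distinct multipliers $e^{i\theta_j(\epsilon)}$ and their spectral projections are locally holomorphic [16]. By assumption, each $\theta_j$ is real for real $\epsilon>\epsilon_0$. It is not constant, since no multiplier has modulus one off the axis.

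Near a real point where all $d\theta_j/d\epsilon\neq0$, the space $\mathcal E$ is, on both sides of the axis, the sum of the spectral subspaces with $d\theta_j/d\epsilon>0$. Thus $\mathsf T$ continues across the axis except at isolated points. These are removable, because $\mathsf T$ is bounded.

Hence $\mathcal E$ has a holomorphic basis on $\mathrm{Re}\,\epsilon>\epsilon_0$ whose values at $t_1$ are uniformly bounded.

### 3. Invariance under the imaginary period

For $0<t<\tau/2$, define $(Bv)(t)=v(t+2ih)$ by vertical continuation. This is again a solution. For basis elements $v,\tilde v$ of $\mathcal E$, consider the holomorphic function

$$
F(\epsilon)=W(v,B\tilde v).
$$

It can be evaluated at any $t\in[\tau/8,3\tau/8]$.

In Eq. (6), $\epsilon$ multiplies a constant real antisymmetric matrix, and the other coefficients are bounded on the vertical segments above this interval. Along these segments, the term with $\mathrm{Im}\,\epsilon$ preserves the Euclidean norm. Gronwall's inequality gives

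$$
\|(B\tilde v)(t)\|\le c\,e^{2h\,\mathrm{Re}\,\epsilon}\,\|\tilde v(t)\| . \tag{C4}
$$

Taking $t=t_1$ shows that $F$ is of exponential type on $\mathrm{Re}\,\epsilon\ge\epsilon_0+1$.

On the boundary line $\epsilon=\epsilon_0+1+i\upsilon$ with $\upsilon>0$, Eq. (C1) gives $\dot Q\le-2\upsilon Q$ on $\mathcal E$. With $\delta=\tau/16$,

$$
\int_{t_1+\delta}^\infty\|v\|^2dt=\frac{Q(t_1+\delta)}{\upsilon}\le\frac{Q(t_1)}{\upsilon}\,e^{-2\upsilon\delta}.
$$

We average the expression for $F$ over $t\in[t_1+\delta,t_1+2\delta]$, and use Eq. (C4) and the Cauchy-Schwarz inequality. This yields $F=O(e^{-2\delta|\upsilon|})$ as $\upsilon\to+\infty$. The interval $[t_1-2\delta,t_1-\delta]$ gives the same bound as $\upsilon\to-\infty$.

Carlson's theorem [17] states that a function holomorphic and of exponential type in a closed half-plane vanishes identically if it decays exponentially along the boundary line. Hence $F\equiv0$, and $B\mathcal E=\mathcal E$.

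The same argument applies to vertical continuation in the strip $-\tau/2<\mathrm{Re}\,t<0$.

### 4. The contradiction

Fix $\epsilon$ with $\mathrm{Re}\,\epsilon>\epsilon_0+1$ and $\mathrm{Im}\,\epsilon>0$. The rectangle with corners $\pm\tau/4$ and $\pm\tau/4+2ih$ encloses only one possible branch point, $t=ih$. By the previous step, continuation around it preserves $\mathcal E$.

For $v\in\mathcal E$ we therefore have $\hat v\in\mathcal E$, and Eq. (C3) gives $c_1c_2=0$. If a product of two linear forms vanishes on a vector space, one of the forms vanishes on it. Thus $c_1$ or $c_2$ is identically zero on $\mathcal E$.

The reflection $(x,y)(t)\mapsto(x,-y)(2ih-t)$ is a symmetry of Eq. (6). By Eq. (C2), it sends $(c_1,c_2)$ to $(-c_1,c_2)$. It is also the composition of $B$ with time reversal, so it maps $\mathcal E$ onto the space of solutions that decay as $t\to-\infty$.

That space is complementary to $\mathcal E$. Hence one of $c_1,c_2$ vanishes on all solutions, which is impossible because both are free constants. This completes the proof of Eq. (12).

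## Appendix D: Higher resonances

### 1. Location at large $\epsilon$

For any $\gamma$, the variables $\psi_\sigma=(x_\sigma+iy_\sigma)/\sqrt{\rho_\sigma}$ obey

$$
i\dot\psi=(\epsilon+\mathsf H)\psi+\Big[\mathsf H-i\,\mathrm{diag}\Big(\frac{\dot\rho_\sigma}{2\rho_\sigma}\Big)\Big]\psi^*,\qquad
\mathsf H_{\sigma\sigma'}=\Big(\frac{A_\sigma}2-\frac{C_\sigma}{\rho_\sigma}\Big)\delta_{\sigma\sigma'}+\gamma\sqrt{\rho_\sigma\rho_{\sigma'}} .
$$

Let $\mathsf U$ be the unitary propagator of $\mathsf H$ over one period, with eigenvalues $u_1,u_2$. It does not depend on $\epsilon$.

In the interaction picture, the term with $\psi^*$ carries the factor $e^{2i\epsilon t}$. One integration by parts shows that the monodromy acting on $(\psi,\psi^*)$ is

$$
\mathrm{diag}\big(e^{-i\epsilon\tau}\mathsf U,\ e^{i\epsilon\tau}\mathsf U^*\big)+O(1/\epsilon).
$$

The monodromy preserves the difference of the squared norms of the two blocks. An eigenvector whose multiplier is off the unit circle must therefore have blocks of equal norm. That multiplier then lies within $O(1/\epsilon)$ of an eigenvalue of each of the two unitary diagonal blocks.

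It follows that $\lambda(\epsilon)=O(1/\epsilon)$, and that instability requires $e^{2i\epsilon\tau}=u_ju_{j'}+O(1/\epsilon)$ for some $j,j'$. At large $\epsilon$, the set $\mathcal U$ thus lies within $O(1/\epsilon)$ of three arithmetic progressions of step $\pi/\tau$. In particular, it contains no half-line, and the measure of $\mathcal U\cap[\epsilon,2\epsilon]$ is uniformly bounded.

### 2. Growth rates at small $g$

Above all roots of $P_\pm$, the form (B4) is positive, so $G_\sigma>0$. We normalize the solutions (B3) as

$$
\varphi_\sigma=\sqrt{G_\sigma/q_\sigma}\,\exp\Big(-i\sqrt{P_\sigma}\int_0^t\frac{\rho_\sigma}{G_\sigma}dt\Big).
$$

Variation of constants in Eq. (6), with $x_\sigma=(\alpha_\sigma\varphi_\sigma+\mathrm{c.c.})/\sqrt2$, gives

$$
i\dot\alpha_\sigma=\gamma\,\varphi_\sigma^*\sum_{\sigma'}\big(\alpha_{\sigma'}\varphi_{\sigma'}+\mathrm{c.c.}\big).
$$

At the resonance of Sec. IV C, the product $\varphi_\sigma\varphi_{\sigma'}$ is $\tau$-periodic, and its mean is the only resonant pair-creation term. The other resonant terms are frequency shifts of order $\gamma$. A shift of $\epsilon$ compensates them, since the Hamiltonian increases with $\epsilon$ and hence $d\omega_\sigma/d\epsilon>0$. First-order perturbation theory for the colliding multipliers [14] then gives

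$$
\lambda_{\max}=|\gamma|\,\big|\langle\varphi_\sigma\varphi_{\sigma'}\rangle\big|+O(\gamma^2), \tag{D1}
$$

where the brackets denote the mean over one period.

This mean can be computed by residues. By Eq. (9), $\varphi_\sigma$ is meromorphic, with one pole per period cell, and $\varphi_\sigma(t+2ih)=M_\sigma\varphi_\sigma(t)$. Its logarithmic derivative near $t=ih$ is $-1/\zeta-iq_\sigma+O(\zeta)$, so

$$
\varphi_\sigma=r_\sigma\big[\zeta^{-1}-iq_\sigma+O(\zeta)\big].
$$

Comparing the double poles on the two sides of $\varphi_\sigma(t)\,[\varphi_\sigma(t^*)]^*=G_\sigma/q_\sigma$ gives

$$
|r_\sigma|^2=\frac{\epsilon\,|M_\sigma|}{2|\kappa|Dq_\sigma}.
$$

Integration of $\varphi_\sigma\varphi_{\sigma'}$ around a period cell gives

$$
\tau\,(1-M_\sigma M_{\sigma'})\,\langle\varphi_\sigma\varphi_{\sigma'}\rangle=2\pi\,r_\sigma r_{\sigma'}(q_\sigma+q_{\sigma'}).
$$

The right-hand side is nonzero, so $M_\sigma M_{\sigma'}\ne1$. Inserting the last two equations in Eq. (D1) gives Eq. (14).
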